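\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bbm}{\mathbf{M}}
\newcommand{\bbg}{\mathbf{G}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{List Uncertainty Relations for Shift-Invariant Analog Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two orthonormal bases of a shift-invariant space, each with $N$ generators, and let $\mu$ be their coherence. Eldar's uncertainty relation is equivalent to the following statement: if a signal can be written in infinitely many ways using $A$ generators of the first basis and $B$ of the second, then $\mu^2AB\geq1$. We prove a version for finitely many decompositions. If there are $L$ of them, then $\mu^2AB\geq 1-2L^{-c/\log 2N}$ for an absolute constant $c>0$, and a quasi-polynomial number already forces $\mu^2AB\geq1$. Both statements are optimal up to the constants in the exponents. We also show that $\mu^2AB=1/2$ is the exact threshold below which the number of decompositions is bounded independently of $N$. The proof of the first relation is constructive. For any pair of bases and any fixed $\epsilon>0$, it finds all decompositions with at most $(2-\epsilon)/\mu$ active generators, using polynomially many residual evaluations and finite-dimensional operations. No structure is required of the cross-spectrum. Earlier guarantees, even for finite vectors, stop at $(\sqrt2-0.5)/\mu$ for general bases and at $\sqrt2/\mu$ for the spike-Fourier pair. The constant $2$ cannot be improved.
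\end{abstract}

\section{Introduction}

An uncertainty relation limits the extent to which one signal can be concentrated in two representations. For finite vectors, Donoho and Stark \cite{DS89} proved such a limit for time and frequency. It was carried over to arbitrary orthonormal bases in \cite{DH01,EB02}: if a non-zero vector has $A$ non-zero coefficients in one basis and $B$ in another, then
\begin{equation}\label{eq:old}
\mu^2AB\geq1,
\end{equation}
where $\mu$ is the coherence. Eldar \cite[Theorem 1]{E09} established (\ref{eq:old}) for analog signals in a shift-invariant (SI) space, with $A$ and $B$ counting active generators, and showed that equality can occur. Later work treated block sparsity \cite{EKB10}, general pairs of signal sets \cite{KDB12}, refined coherence measures \cite{RT13} and sums of Hilbert spaces \cite{PB12}.

The main use of (\ref{eq:old}) is in decomposing a signal over the union of the two bases. Applied to the difference of two decompositions, it gives uniqueness when the total sparsity $k$ is below $1/\mu$. Basis pursuit finds the decomposition if $k<(\sqrt2-0.5)/\mu$ \cite{EB02}, and this constant is tight for that algorithm \cite{FN03}. The analog recovery theorem \cite[Theorem 4]{E09} has the same threshold. It also requires the cross-spectrum of the bases to be a constant matrix times a diagonal one; an alternative in \cite{E09} restricts the coefficient sequences instead.

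Between $k=1/\mu$ and $k=2/\mu$ uniqueness may fail, and (\ref{eq:old}) yields only an exponential bound on the number of decompositions. Three earlier works on this range are closest to ours.
\begin{itemize}
\item Dragotti and Lu \cite{DL14} used Prony's method to find, in polynomial time, all spike-Fourier decompositions with $\mu^2AB<1/2$, and hence all those with $k<\sqrt2/\mu$. Their method extends to certain other pairs in which one basis has local atoms.
\item Abo Khamis, Gilbert, Ngo and Rudra \cite{AGNR14} formulated sparse approximation as a list decoding problem and linked it to uncertainty principles. They characterized when the list is finite, and obtained coherence bounds for lists whose supports have limited overlap.
\item Haviv and Regev \cite{HR15} considered the Walsh basis of length $N$. They showed that at most $N^{O((AB/N)\log B)}$ \emph{Boolean-valued} functions with $B$ non-zero Walsh coefficients lie within Hamming distance $A$ of a given function.
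\end{itemize}

Here we treat the entire range, for arbitrary orthonormal SI bases with $N$ generators and arbitrary coefficients. The worst-case number of decompositions that use at most $A$ generators of one basis and $B$ of the other behaves as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Range & Number of decompositions & Source\\
\hline
$\mu^2AB<1/4$ & at most one & \cite{EB02,E09}\\
$\mu^2AB\leq1/2-\epsilon$ & bounded in terms of $\epsilon$; unbounded at $1/2$ & Theorem~\ref{thm:half}, Section~\ref{sec:example}\\
$\mu^2AB\leq1-\epsilon$, \ $N^{-1/2}\leq\epsilon\leq1/2$ & $N^{\Theta(\log(1/\epsilon))}$ (lower bound for $N=4^n$) & Theorem~\ref{thm:main}, Section~\ref{sec:example}\\
$\mu^2AB<1$ & $N^{\Theta(\log N)}$ (lower bound for $N=4^n$) & Theorem~\ref{thm:main}, Section~\ref{sec:example}\\
$\mu^2AB=1$ & can be infinite & \cite{DS89,E09}\\
\hline
\end{tabular}
\end{center}
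Theorem~\ref{thm:main} contains (\ref{eq:old}) as a limiting case, and its proof is an algorithm that produces the list. To the best of our knowledge, the three middle rows and the algorithm are new also for finite vectors, including the spike-Fourier pair.

Several of our tools are borrowed. The algorithm is built around orthogonal matching pursuit (OMP), analyzed in terms of coherence in \cite{T04}. Lemma~\ref{lem:sample} is the sampling argument of Maurey \cite{P81} and of Bruck and Smolensky \cite{BS92}. Its use for counting lists is taken from \cite{HR15}, where subspace indicators also serve as extremal examples. Our passage from one frequency to all frequencies is modeled on the tree argument for interleaved codes in \cite{GGR11}. Two difficulties remain. The coefficients may occupy arbitrarily many scales, and direct sampling places a logarithm of the dimension in the exponent. We handle the first by showing that OMP can go wrong only when the current error is flat, in which case a fixed fraction of the missing generators can be guessed at once. We handle the second by locating a small set on which sampling needs to be accurate.

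Section~\ref{sec:prob} sets up the problem. The uncertainty relations are stated in Section~\ref{sec:ur} and shown to be tight in Section~\ref{sec:example}. Section~\ref{sec:rec} develops the algorithm, and Section~\ref{sec:dict} applies it to general dictionaries. Two finite-dimensional propositions are proved in the appendices.

Throughout, $j=\sqrt{-1}$, $\log$ has base $2$, and $\bbm^H$ is the conjugate transpose of $\bbm$. Inner products are conjugate-linear in the first argument. We write $1_K$ for the indicator of a set $K$ and $P_K$ for multiplication by $1_K$. The discrete-time Fourier transform (DTFT) of $a[n]$ is $\sum_na[n]e^{-j\omega n}$. Constants in $O(\cdot)$ are absolute unless stated otherwise.

\section{Problem Formulation}\label{sec:prob}

\subsection{Shift-Invariant Decompositions}

Let $\{\phi_\ell(t-nT)\}$ and $\{\psi_\ell(t-nT)\}$, with $1\leq\ell\leq N$ and $n\in\ZZ$, be orthonormal bases of the same subspace $\A\subset L_2$. Let $\bbm(\omega)$ be the matrix whose $(\ell,r)$ entry is the DTFT of $\inner{\phi_\ell(t-nT)}{\psi_r(t)}$. It is unitary for almost every $\omega$ \cite[Proposition 5]{E09}. The coherence is
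\[
\mu=\max_{\ell,r}\ \operatorname*{ess\,sup}_\omega|M_{\ell r}(\omega)|.
\]
Fix integers $1\leq A,B\leq N$. An \emph{$(A,B)$-decomposition} of $x\in\A$ is a choice of sequences $a_\ell,b_\ell\in\ell_2$ such that
\begin{equation}\label{eq:dec}
x(t)=\sum_{\ell=1}^N\sum_{n\in\ZZ}\big(a_\ell[n]\phi_\ell(t-nT)+b_\ell[n]\psi_\ell(t-nT)\big),
\end{equation}
where at most $A$ of the $a_\ell$ and at most $B$ of the $b_\ell$ are not identically zero. The corresponding generators are called active.

Let $\ba(\omega),\bb(\omega),\bc(\omega)$ be the vectors of DTFTs of $a_\ell[n]$, $b_\ell[n]$ and $c_\ell[n]=\inner{\phi_\ell(t-nT)}{x(t)}$. Taking inner products with the first basis shows that (\ref{eq:dec}) is equivalent to
\begin{equation}\label{eq:fiber}
\bc(\omega)=\ba(\omega)+\bbm(\omega)\bb(\omega)\quad\text{a.e.}
\end{equation}
The problem for vectors in $\CC^N$ is the case in which $\bbm$ and $\bc$ do not depend on $\omega$.

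\subsection{A Weighted Formulation}

It is convenient to rescale so that each sparsity budget equals one. Index the $m=2N$ generators by $\I=\I_1\cup\I_2$, with one part for each basis. Give $i$ the weight $\nu_i=1/A$ if $i\in\I_1$ and $\nu_i=1/B$ if $i\in\I_2$, and let $\nu(K)=\sum_{i\in K}\nu_i$. From now on, norms and inner products of functions on $\I$ are weighted:
\[
\|f\|_1=\sum_i\nu_i|f(i)|,\quad
\inner fg=\sum_i\nu_i\overline{f(i)}g(i),\quad
\|f\|_2^2=\inner ff,\quad \|f\|_\infty=\max_i|f(i)|.
\]
A set $K$ is \emph{feasible} if $\nu(K\cap\I_1)\leq1$ and $\nu(K\cap\I_2)\leq1$. At each frequency define
\[
f=(\sqrt A\,\ba,\sqrt B\,\bb),\quad q=(\sqrt A\,\bc,\sqrt B\,\bbm^H\bc),\quad
J(f_1,f_2)=\big(\sqrt{A/B}\,\bbm f_2,\ \sqrt{B/A}\,\bbm^Hf_1\big).
\]
Then (\ref{eq:fiber}) is equivalent to
\begin{equation}\label{eq:sys}
(I+J(\omega))f(\omega)=q(\omega)\quad\text{a.e.}
\end{equation}
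We define the kernel of $J$ by $(Jf)(i)=\sum_r\nu_rJ(i,r)f(r)$, and write $J_K$ for $P_KJP_K$ acting on functions supported in $K$.

\begin{proposition}\label{prop:J}
Let $\theta\geq\mu\sqrt{AB}$ and $R=1$. For almost every $\omega$ the operator $J$ is self-adjoint and satisfies:
\begin{itemize}
\item[(J1)] $|J(i,r)|\leq\theta$ for all $i,r$, and $\|Jf\|_2\leq R\|f\|_2$ for all $f$;
\item[(J2)] $|\inner f{Jf}|\leq\frac\theta2\nu(\supp f)\|f\|_2^2$ for all $f$;
\item[(J3)] if $\nu(K)\leq2$, then $J_K$ has at most one eigenvalue below $-1/\sqrt2$, counted with multiplicity.
\end{itemize}
\end{proposition}
\begin{IEEEproof}
The kernel vanishes on $\I_1\times\I_1$ and $\I_2\times\I_2$. Its other two blocks are $\sqrt{AB}\,\bbm$ and $\sqrt{AB}\,\bbm^H$. Thus $J$ is self-adjoint, and $J^2=I$, which gives (J1). Next,
\[
|\inner f{Jf}|\leq2\theta\|f1_{\I_1}\|_1\|f1_{\I_2}\|_1\leq\tfrac\theta2\|f\|_1^2,
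\]
and (J2) follows from the Cauchy-Schwarz inequality. Finally, the block structure makes the spectrum of $J_K$ symmetric about zero. The squares of its negative eigenvalues therefore sum to half its squared Hilbert-Schmidt norm, which is at most $\theta^2\nu(K\cap\I_1)\nu(K\cap\I_2)\leq\theta^2$. This gives (J3) when $\theta\leq1$, the only case in which (J3) is asserted or used.
\end{IEEEproof}

\subsection{Residuals}\label{sec:res}

Suppose that $\theta<1$ and put $\delta=1-\theta$. By (J1),
\begin{equation}\label{eq:sup}
\|Jf\|_\infty\leq\|f\|_1.
\end{equation}
By (J2), $I+J_K\succeq\delta I$ for every feasible $K$. We can therefore define the least-squares fit on $K$ and its residual:
\[
f_K(\omega)=(I+J_K(\omega))^{-1}P_Kq(\omega),\qquad
g_K(\omega)=q(\omega)-(I+J(\omega))f_K(\omega).
\]
Both are square-integrable in $\omega$, and $g_K$ vanishes on $K$. We call a feasible set $K$ \emph{complete} if $g_K=0$ a.e. In this case $f_K$ is a decomposition. Conversely, if the active generators of a decomposition lie in a feasible set $S$, then the decomposition equals $f_S$ and $S$ is complete. In particular, there are finitely many decompositions.

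Let $\Omega_0$ be the set of frequencies at which $J$ is self-adjoint and satisfies (J1)--(J3), and at which $g_S(\omega)=0$ for all complete $S$. Its complement has measure zero.

\section{List Uncertainty Relations in SI Spaces}\label{sec:ur}

Our main result bounds the sparsity of a signal in terms of the number of ways in which it can be decomposed.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If $\mu^2AB\leq1-\epsilon$ with $\epsilon>0$, then every $x\in\A$ has at most
\begin{equation}\label{eq:count}
(2N)^{C\log\min\{2/\epsilon,\,2N\}}
\end{equation}
$(A,B)$-decompositions. Consequently, if some $x\in\A$ has $L\geq1$ distinct $(A,B)$-decompositions, then
\begin{equation}\label{eq:new}
\mu^2AB\geq1-2L^{-1/(C\log2N)},
\end{equation}
and $\mu^2AB\geq1$ as soon as $L>(2N)^{C\log2N}$.
\end{theorem}
\begin{IEEEproof}
Take $\theta=\sqrt{1-\epsilon}$, so that $\delta\geq\epsilon/2$. Theorem~\ref{thm:alg} below, with $m=2N$ and $R=1$, gives (\ref{eq:count}). If $\mu^2AB<1$, we choose $\epsilon=1-\mu^2AB$ and obtain both $L\leq(2/\epsilon)^{C\log2N}$ and $L\leq(2N)^{C\log2N}$. These are the remaining claims.
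\end{IEEEproof}

To recover (\ref{eq:old}), suppose that $x\neq0$ has an expansion $a$ with $A$ active generators in the first basis, and an expansion $b$ with $B$ active generators in the second. Then $(\alpha a,(1-\alpha)b)$ is an $(A,B)$-decomposition for every scalar $\alpha$, and Theorem~\ref{thm:main} gives $\mu^2AB\geq1$. Since (\ref{eq:old}) is attained, its right-hand side cannot be raised. What the theorem does is to reach the same conclusion from a finite list, with no linear structure and no condition on how the supports overlap.

Further away from the limit, the dependence on $N$ disappears.

\begin{theorem}\label{thm:half}
For every $0<\theta<1/\sqrt2$ there is a number $L(\theta)$, independent of $N$ and of the bases, such that every $x\in\A$ has at most $L(\theta)$ $(A,B)$-decompositions whenever $\mu^2AB\leq\theta^2$.
\end{theorem}

The proof rests on the corresponding statement at a single frequency.

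\begin{proposition}\label{prop:half}
Let $\mu\sqrt{AB}\leq\theta<1/\sqrt2$ and $\omega\in\Omega_0$. For any $q$, the equation $(I+J(\omega))f=q$ has at most $L_0(\theta)$ solutions with feasible support, where $L_0$ depends only on $\theta$.
\end{proposition}
\begin{IEEEproof}
The argument is given in Appendix~\ref{app:half}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:half}]
For a nonempty family $\mathcal X$ of decompositions of $x$, let $K(\mathcal X)$ be the intersection of their active sets. If $|\mathcal X|\geq2$, choose $\omega\in\Omega_0$ at which the members do not all agree. Splitting $\mathcal X$ according to the value at $\omega$ produces at most $L_0$ classes.

Let $\mathcal X'$ be any class and $f$ its value. Take a member of another class, with value $f'$ and active set $S'$. The function $h=f-f'$ is non-zero and satisfies $Jh=-h$, so (J2) gives $\nu(\supp h)\geq2/\theta$. Since $\supp h\subset S'\cup\supp f$,
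\[
\nu(\supp f\setminus S')\geq2/\theta-2>2/3.
\]
Now $K(\mathcal X)\subset S'$, while $K(\mathcal X')\supset K(\mathcal X)\cup\supp f$. Hence $\nu(K(\mathcal X'))>\nu(K(\mathcal X))+2/3$. These weights never exceed $2$, so after two rounds of splitting every class is a singleton. We may take $L(\theta)=L_0(\theta)^2$.
\end{IEEEproof}

\section{Achieving the Bounds}\label{sec:example}

\subsection{A Spike-Walsh Pair}

Let $N=2^n$ and index the generators by $\mathbb F_2^n$. Starting from any orthonormal generators $\phi_\ell$, set
\[
\psi_r(t)=N^{-1/2}\sum_\ell(-1)^{\ell\cdot r}\phi_\ell(t).
\]
Then $\bbm$ is the normalized Walsh matrix, $\bbm^2=I$, and $\mu=N^{-1/2}$.

\begin{proposition}\label{prop:walsh}
Let $1\leq s\leq u\leq n$, $A=2^{u-s}$ and $B=2^{n-u}(2^s-1)$, so that $\mu^2AB=1-2^{-s}$. Then some signal has at least $2^{s(u-s)}$ $(A,B)$-decompositions.
\end{proposition}
\begin{IEEEproof}
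Fix a subspace $U$ of dimension $u$ and let $x=\sum_{\ell\in U}\phi_\ell$, so that $\bc=1_U$. Every subspace $V$ satisfies $\bbm1_V=|V|N^{-1/2}1_{V^\perp}$. For $V\subset U$ of dimension $u-s$, put
\[
\ba=2^s1_V,\qquad\bb=\bbm(\bc-\ba)=2^uN^{-1/2}(1_{U^\perp}-1_{V^\perp}).
\]
These vectors solve (\ref{eq:fiber}). Their supports $V$ and $V^\perp\setminus U^\perp$ have sizes $A$ and $B$. The graphs of linear maps $\mathbb F_2^{u-s}\to\mathbb F_2^s$ provide $2^{s(u-s)}$ choices of $V$.
\end{IEEEproof}

\subsection{Tightness of the Relations}

Let $n$ be even, $1\leq s\leq n/2$ and $u=n/2+s$. Proposition~\ref{prop:walsh} gives $L=N^{s/2}$ decompositions with
\[
\mu^2AB=1-2^{-s}=1-L^{-2/\log N}.
\]
Thus the exponents in (\ref{eq:count}) and (\ref{eq:new}) are optimal up to a constant factor. For $s=n/2$ there are $N^{(\log N)/4}$ decompositions although $\mu^2AB<1$. The last claim of Theorem~\ref{thm:main} is therefore optimal in the same sense.

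Now let $n$ be odd, $s=1$ and $u=(n+1)/2$. Then $A=B=\sqrt{N/2}$ and $\mu^2AB=1/2$, and there are at least $\sqrt{N/2}$ decompositions. Hence Theorem~\ref{thm:half} fails at $\theta=1/\sqrt2$.

Finally, for even $n$ and $\dim U=n/2$, the signal with $\bc=1_U$ uses $\sqrt N$ generators in either basis. It has a continuum of decompositions with at most $2/\mu$ active generators, so no finite list exists at that sparsity.

\section{Recovery of All Sparse Representations}\label{sec:rec}

With Section~\ref{sec:dict} in mind, we work in a slightly more general setting. The index set has size $m\geq2$ and weights $\nu_i\in[1/m,2]$. The feasible sets form an explicitly given family that is closed under taking subsets, and each has weight at most $2$. The operator $J(\omega)$ is self-adjoint and satisfies (J1)--(J3) a.e., with $\theta=1-\delta<1$ and $R\geq1$. A decomposition is a square-integrable solution of (\ref{eq:sys}) with a feasible active set. Section~\ref{sec:res} applies without change. We put
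\[
\lambda=\log\min\{2R/\delta,\,m\}\geq1.
\]

\subsection{Access to the Signal}

A generator may be active on an arbitrarily narrow band, so frequencies chosen in advance cannot suffice. We use a \emph{residual test}. Given a feasible $K$, the test evaluates $\int\|g_K(\omega)\|_2^2\,d\omega$. If this is zero, it reports that $K$ is complete. Otherwise it draws $\omega$ with density proportional to $\|g_K(\omega)\|_2^2$, and returns $J(\omega)$ and $g_K(\omega)$. The integral plays the role of the integrated correlation matrix in \cite{E09}.

All we use is that, with probability one, $\omega\in\Omega_0$ and $g_K(\omega)\neq0$. For finite vectors the test is a least-squares computation. If $J$ and $q$ are trigonometric polynomials, then each $g_K$ is rational in $e^{j\omega}$, and one uniformly random frequency serves for all tests. The remaining operations act on matrices of size at most $m$. We count them in exact arithmetic, with eigendecomposition as a polynomial-time primitive.

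\subsection{Greedy Steps and Flat Errors}

Fix a decomposition $f_S$ with active set $S$, an incomplete set $K\subset S$, and a frequency returned by the test on $K$. At this frequency write
\[
e=f_S-f_K,\qquad g=g_K=(I+J)e,\qquad W=\|e\|_1>0.
\]
The error $e$ is supported in $S$. Let $\gamma=\gamma(K)=2-\nu(K)$ be the unused budget. We call $e$ \emph{flat} if $\|e\|_\infty\leq2W$.

\begin{proposition}\label{prop:greedy}
If $e$ is not flat, then every maximizer of $|g|$ lies in $S\setminus K$. If $e$ is flat, then $\gamma\geq\max\{\delta/6,1/m\}$ and
\begin{equation}\label{eq:many}
\nu\{i\notin K:|e(i)|>W/12\}\geq\gamma/24.
\end{equation}
\end{proposition}
\begin{IEEEproof}
By (\ref{eq:sup}), $\|g-e\|_\infty\leq W$. If $e$ is not flat, then $\|g\|_\infty>W$. Since $|g|\leq W$ outside $S$ and $g=0$ on $K$, the first claim follows.

Suppose that $e$ is flat and let $h=e-P_Ke$. Since $P_Kg=0$,
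\begin{equation}\label{eq:normal}
(I+J_K)P_Ke=-P_KJh,\qquad\|P_KJh\|_2\leq\sqrt2\|h\|_1.
\end{equation}
By (J2), $I+J_K\succeq\Delta I$, where $\Delta=1-\theta\nu(K)/2$ satisfies $\max\{\delta,\gamma/2\}\leq\Delta\leq1$. Therefore $\|P_Ke\|_1\leq\sqrt2\|P_Ke\|_2\leq2\|h\|_1/\Delta$, and so $\|h\|_1\geq\Delta W/3$.

The support of $h$ has weight at most $\nu(S\setminus K)\leq\gamma$. Thus $\|h\|_1\leq2W\gamma$, which gives $\gamma\geq\delta/6$. Also $\gamma\geq1/m$, because $K\neq S$. Finally, $\|h\|_1\geq\gamma W/6$, and the entries of size at most $W/12$ contribute at most $\gamma W/12$. The other entries have size at most $2W$, which proves (\ref{eq:many}).
\end{IEEEproof}

A flat error is not determined by its residual. However, it can be approximated by one of a small number of candidates.

\begin{proposition}\label{prop:net}
From $J$, $K$ and $g\neq0$ one can compute a family $\mathcal E$ of $m^{O(\lambda)}$ functions, in $m^{O(\lambda)}$ operations, with the following property. For every flat $e$ such that $g=(I+J)e$, $P_Kg=0$ and $\nu(K\cup\supp e)\leq2$, there are $\hat e\in\mathcal E$ and $\alpha>0$ with
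\[
\|\alpha\hat e-e\|_\infty\leq\|e\|_1/24.
\]
If $\gamma(K)\leq1/1600$, then $|\mathcal E|=O(1)$.
\end{proposition}
\begin{IEEEproof}
The construction is given in Appendix~\ref{app:net}.
\end{IEEEproof}

\subsection{The Algorithm}

We grow a tree of feasible sets from the root $K=\emptyset$. At each node we run the residual test. If $K$ is complete, we output $f_K$. Otherwise we use the returned $J$ and $g$ to form the following children, and discard those that are not feasible.
\begin{enumerate}
\item \emph{Greedy child:} $K\cup\{i\}$, where $i$ is one maximizer of $|g|$.
\item \emph{Branching children,} formed only if $\gamma(K)\geq\max\{\delta/6,1/m\}$: all sets $K'=K\cup\{i:|\hat e(i)|>t\}$, with $\hat e\in\mathcal E$ and $t>0$, for which $\gamma(K')\leq\frac{23}{24}\gamma(K)$.
\end{enumerate}
Each $\hat e$ gives at most $m$ children.

\begin{theorem}\label{thm:alg}
With probability one, the outputs of the algorithm are exactly the decompositions of the signal. It uses $m^{O(\lambda)}$ residual tests and finite-dimensional operations. In particular, there are at most $m^{O(\lambda)}$ decompositions.
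\end{theorem}
\begin{IEEEproof}
Every output is a decomposition. For the converse, fix a decomposition with active set $S$. We claim that each incomplete node $K\subset S$ has a child contained in $S$. If the error $e$ is not flat, Proposition~\ref{prop:greedy} shows that the greedy child qualifies. If $e$ is flat, then branching is allowed by the same proposition. Take $\hat e$ and $\alpha$ from Proposition~\ref{prop:net}. Then
\[
\{|e|>W/12\}\subset\{|\alpha\hat e|>W/24\}\subset\supp e\subset S.
\]
By (\ref{eq:many}), adding the middle set to $K$ gives a branching child. This proves the claim. Children are strictly larger than their parents, so the tree contains a complete $K\subset S$. By Section~\ref{sec:res}, $f_K=f_S$.

It remains to count the nodes. A path has length at most $m$. Each branching step multiplies $\gamma$ by at most $23/24$ and requires $\gamma\geq\max\{\delta/6,1/m\}$. A path therefore has $O(\lambda)$ branching steps, and only $O(1)$ of them occur while $\gamma>1/1600$. A node is determined by its depth, the positions of the branching steps, and the children selected at these steps. The depth and positions can be chosen in $m^{O(\lambda)}$ ways. There are $m^{O(\lambda)}$ children at each of the $O(1)$ early branching steps and $O(m)$ at each later one. The product is $m^{O(\lambda)}$, and each node costs $m^{O(\lambda)}$ operations.
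\end{IEEEproof}

For two bases, $A$ and $B$ need not be known. We run the algorithm on each of the at most $N^2$ pairs with $\mu^2AB\leq1-\epsilon$, and add the two single-basis expansions. Since $AB\leq(A+B)^2/4$, the resulting list contains every decomposition whose total number of active generators satisfies
\[
k\leq\frac{2\sqrt{1-\epsilon}}{\mu}.
\]
The cost is $(2N)^{O(\log(2/\epsilon))}$. In particular, we find a sparsest decomposition whenever one lies in this range. The whole range $k<2/\mu$ is covered at cost $(2N)^{O(\log2N)}$.

In the uniqueness range no branching is needed.

\begin{proposition}\label{prop:omp}
For two bases with $\mu^2AB<1/4$, greedy steps alone find the $(A,B)$-decomposition, when it exists, using at most $A+B+1$ residual tests.
\end{proposition}
\begin{IEEEproof}
Take $\theta=\mu\sqrt{AB}<1/2$ and an incomplete $K\subset S$. The support of $e$ is feasible, so the block structure of $J$ gives $\|Je\|_\infty\leq\theta\|e\|_\infty$. Hence $\|g\|_\infty\geq(1-\theta)\|e\|_\infty$, whereas $|g|\leq\theta\|e\|_\infty$ outside $S$ and $g=0$ on $K$. Each step thus adds an element of $S\setminus K$.
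\end{IEEEproof}

Trying each split of $k$, this weighted form of OMP recovers every decomposition with $k<1/\mu$.

\section{Extension to Arbitrary Dictionaries}\label{sec:dict}

Let $d_1,\ldots,d_m$, $m\geq2$, be generators, each of which has orthonormal shifts. Let $\bbg(\omega)$ be the matrix of DTFTs of $\inner{d_\ell(t-nT)}{d_r(t)}$. It is positive semidefinite with unit diagonal. Suppose that, almost everywhere, its off-diagonal entries have modulus at most $\mu$ and its norm is at most $R$. Thus $R$ is an upper frame bound. The standard recovery guarantee for such dictionaries is $k<(1+1/\mu)/2$ \cite{DE03,T04,PB12}. List recovery nearly doubles this range.

\begin{theorem}\label{thm:dict}
Let $1\leq k\leq m$ and $k\mu\leq1-\delta$ with $\delta>0$. A signal in the closed span of $\{d_\ell(t-nT)\}$ has at most $m^{O(\log\min\{2R/\delta,\,m\})}$ decompositions with at most $k$ active generators. They can all be found with that many residual tests and finite-dimensional operations.
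\end{theorem}
\begin{IEEEproof}
Let $q$ consist of the DTFTs of $\inner{d_\ell(t-nT)}{x(t)}$. These inner products determine $x$, so coefficients with DTFT $f$ represent $x$ exactly when $\bbg f=q$ a.e. Take $J=\bbg-I$, $\nu_i=2/k$ and $\theta=1-\delta$, and call $K$ feasible if $|K|\leq k$. The kernel of $J$ is bounded by $k\mu/2\leq\theta/2$, and its spectrum lies in $[-1,R-1]$. This gives (J1) and (J2). If $\nu(K)\leq2$, then the squared Hilbert-Schmidt norm of $J_K$ is at most $\theta^2<1$, which gives (J3). Theorem~\ref{thm:alg} now applies.
\end{IEEEproof}

\section{Conclusion}

We strengthened the analog uncertainty relation to a trade-off between the sparsity of a signal and the number of its decompositions. The trade-off is tight up to the constant in the exponent. It comes with a sharp transition at $\mu^2AB=1/2$ between bounded and growing lists. All decompositions can be found at polynomial cost up to any fixed fraction of the uncertainty limit, for every pair of orthonormal SI bases.

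The constants in our proofs are very large, so that apart from Proposition~\ref{prop:omp} the algorithms are of theoretical interest. We have also treated only noiseless data. Stability under noise and the exact exponent of $N$ remain open. Proposition~\ref{prop:walsh} with $u=n$ shows that this exponent is at least $s$ when $\mu^2AB=1-2^{-s}$.

\appendices

\section{Proof of Proposition~\ref{prop:half}}\label{app:half}

In this appendix, a solution means a solution of $(I+J)f=q$ with feasible support, and distances are measured in $\|\cdot\|_2$. There are finitely many solutions, since each is determined by its support. A difference $h$ of two solutions satisfies $Jh=-h$ and $\nu(\supp h)\leq4$. By (\ref{eq:sup}) and $\|h\|_2^2\leq\|h\|_\infty\|h\|_1$,
\begin{equation}\label{eq:null}
\|h\|_\infty\leq\|h\|_1\leq2\|h\|_2,\qquad\|h\|_2\leq\|h\|_1.
\end{equation}

\subsection{Nearly Equidistant Families Are Small}

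Let $\rho=\max\{2\theta^2,\theta\}<1$, and fix an integer $p$ with $\rho(1+1/p)<1$. Let $\tau\in(0,1/2)$ be small, depending only on $\theta$, and put $\xi=\tau^3/(8p^4)$. We show that no family of at least $p^2/\xi$ solutions has all its squared pairwise distances in $[1,1+\xi]$. By scaling $q$, the same then holds for every interval $[D^2,(1+\xi)D^2]$ with $D>0$.

Suppose that such a family exists. Let $H$ be the set of indices that belong to more than a fraction $\tau/p^2$ of the supports. Then $\nu(H)\leq2p^2/\tau$. Divide $[0,1]$ into $p$ equal intervals, and classify the solutions by the intervals containing $\nu(\supp f\cap H\cap\I_b)$ for $b=1,2$. The largest class contains at least a fraction $1/p^2$ of the family, and so has $n\geq1/\xi$ members. There are numbers $s_b,l_b\in[1/p,1]$ with $s_b+l_b=1+1/p$ such that every support $\Sigma$ in this class satisfies
\[
\nu(\Sigma\cap H\cap\I_b)\leq s_b,\qquad\nu((\Sigma\setminus H)\cap\I_b)\leq l_b.
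\]
Draw $f$ uniformly from the class. Put $\Sigma=\supp f$, $\bar f=\EE f$ and $h=f-\bar f$. Then $Jh=-h$ and $\EE\|h\|_2^2\leq(1+\xi)/2\leq1$. We write $h=u+v+z$, where
\[
u=h1_H,\qquad v=h1_{\Sigma\setminus H},\qquad z=h1_{\I\setminus(\Sigma\cup H)}.
\]

We first show that $P_HJu$ is small. The real Gram matrix of the $n$ values of $h$ is $-\frac12\Pi\mathbf D\Pi$, where $\mathbf D$ is the matrix of squared distances and $\Pi$ is the projection that removes the mean. The matrix $\mathbf D$ is the all-ones matrix, minus the identity, plus a matrix with entries in $[0,\xi]$. The Gram matrix therefore has norm at most $(1+n\xi)/2\leq n\xi$. Applying this to a test function $\varphi$ and to $j\varphi$ gives $\EE|\inner\varphi h|^2\leq2\xi\|\varphi\|_2^2$. Taking $\varphi=\overline{J(i,\cdot)}1_H$ and summing over $i\in H$,
\begin{equation}\label{eq:hh}
\EE\|P_HJu\|_2^2\leq2\xi\nu(H)^2\leq\tau.
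\end{equation}

Next let $\pi_i=\Pr(i\in\Sigma)$. Since $\EE h=0$ and $h(i)=-\bar f(i)$ when $i\notin\Sigma$, we have $(1-\pi_i)\bar f(i)=\EE[h(i)1_\Sigma(i)]$. This has two consequences. The first is
\begin{equation}\label{eq:two}
\EE|h(i)|\leq2\,\EE[|h(i)|1_\Sigma(i)].
\end{equation}
The second, by the Cauchy-Schwarz inequality, is $(1-\pi_i)^2|\bar f(i)|^2\leq\pi_i\EE|h(i)|^2$. For $i\notin H$ we have $\pi_i\leq\tau$ and $\EE|z(i)|^2=(1-\pi_i)|\bar f(i)|^2$. Hence
\begin{equation}\label{eq:z}
\EE\|Jz\|_2^2\leq\EE\|z\|_2^2\leq2\tau.
\end{equation}

Define $X_b=\EE\|u1_{\Sigma\cap\I_b}\|_1$ and $Y_b=\EE\|v1_{\I_b}\|_1$. We take the $1$-norm of $h=-Ju-Jv-Jz$ over $\Sigma\cap H\cap\I_1$, and then over $(\Sigma\setminus H)\cap\I_1$. Both sets have weight at most $1$. Using the block structure of $J$, the kernel bound and (\ref{eq:hh})--(\ref{eq:z}), we obtain
\[
X_1\leq\theta s_1Y_2+3\sqrt\tau,\qquad
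Y_1\leq\theta l_1(2X_2+Y_2)+2\sqrt\tau.
\]
The same inequalities hold with the indices exchanged. Let $Z=\max_bY_b/l_b$. Substituting the bound on $X_2$, and using $Y_1\leq Z$ and $Y_2\leq l_2Z$, gives
\[
Y_1/l_1\leq(2\theta^2s_2+\theta l_2)Z+8p\sqrt\tau\leq\rho(1+1/p)Z+8p\sqrt\tau,
\]
and likewise for $Y_2/l_2$. Thus $Z\leq8p\sqrt\tau/(1-\rho(1+1/p))$. By (\ref{eq:two}),
\[
\EE\|h\|_1\leq2(X_1+X_2+Y_1+Y_2)\leq8Z+12\sqrt\tau,
\]
which is below $1/4$ for small $\tau$. However, two independent draws $f,f'$ differ with probability at least $1/2$, and then $\|f-f'\|_1\geq1$ by (\ref{eq:null}). This forces $\EE\|h\|_1\geq1/4$, a contradiction.

\subsection{Covering}

There is a number $P=P(\theta)$ such that any set of solutions of diameter $D>0$ is the union of at most $P$ subsets of diameter at most $D/72$. To see this, take a maximal subset whose pairwise distances exceed $D/144$. Color each pair by the interval $[(1+\xi)^t,(1+\xi)^{t+1})$, $t\in\ZZ$, that contains its squared distance. The number of colors is bounded in terms of $\theta$. By the previous subsection, so is the size of a monochromatic clique. Ramsey's theorem then bounds the size of the subset by some $P(\theta)$. The balls of radius $D/144$ around its points give the cover.

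\subsection{The Number of Scales}

Let $f\neq f'$ be solutions at distance $d$. Split $h=f-f'$ as $h_1+h_2$, where $h_1$ is the restriction to $\supp f'$. Then $h_2$ is the restriction of $f$ to the complement of $\supp f'$. From $(I+J)h_1=-(I+J)h_2$ and (J2) we get $\delta\|h_1\|_2\leq2\|h_2\|_2$. Since $\delta>1/4$, it follows that $\|h_2\|_2^2\geq d^2/81$. Entries of $h_2$ of size at most $d/18$ contribute at most $d^2/162$ to this sum, and all entries have size at most $2d$ by (\ref{eq:null}). Therefore
\begin{equation}\label{eq:band}
\nu\{i:d/18<|f(i)|\leq2d\}\geq1/648.
\end{equation}

Start from the set $\mathcal X_0$ of all solutions, assumed nonempty, and pass repeatedly to a largest set of the cover. This gives $\mathcal X_0\supset\cdots\supset\mathcal X_r=\{f\}$, with $|\mathcal X_{t+1}|\geq|\mathcal X_t|/P$ and with diameters satisfying $D_{t+1}\leq D_t/72$ and $D_t>0$ for $t<r$. For each $t<r$, some member of $\mathcal X_t$ lies at a distance $d_t\in[D_t/2,D_t]$ from $f$. Since $d_{t+1}\leq d_t/36$, the corresponding sets in (\ref{eq:band}) are disjoint subsets of $\supp f$. Hence $r\leq1296$, and $|\mathcal X_0|\leq P^{1296}$. \hfill$\blacksquare$

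\section{Proof of Proposition~\ref{prop:net}}\label{app:net}

\subsection{Sampling}

The first lemma is standard; compare \cite[Lemma 3.1]{HR15}.

\begin{lemma}\label{lem:sample}
Let $\sigma,\zeta\in(0,1)$ and $s=\lceil100\sigma^{-2}\ln(4/\zeta)\rceil$. Let $\mathcal Y(\sigma,\zeta)$ consist of all averages of $s$ functions of the form $5j^pJ(\cdot,r)$, with $0\leq p\leq3$ and $r\in\I$, repetitions allowed. Then $|\mathcal Y(\sigma,\zeta)|\leq(4m)^s$. For every $e$ with $\|e\|_1\leq3$ and every $H\subset\I$, some $y\in\mathcal Y(\sigma,\zeta)$ satisfies
\[
\nu\{i\in H:|(Je)(i)-y(i)|>\sigma\}\leq\zeta\nu(H).
\]
\end{lemma}
\begin{IEEEproof}
Separate the real and imaginary parts of $e$. Since $3\sqrt2<5$, the function $Je$ is a convex combination of the $4m$ functions above. Let $y$ be the average of $s$ independent draws from this combination. At each $i$, the real and imaginary parts of a draw lie in $[-5,5]$. Hoeffding's inequality gives $\Pr(|(Je)(i)-y(i)|>\sigma)\leq4\exp(-s\sigma^2/100)\leq\zeta$. The expected weight of the exceptional set is thus at most $\zeta\nu(H)$.
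\end{IEEEproof}

\subsection{Locating the Error}

Fix the absolute constants
\[
\eta=\frac1{3\cdot192^2},\qquad\kappa=\frac\eta8,\qquad\beta=\frac\kappa8.
\]
Call $e$ \emph{admissible} if $\|e\|_\infty\leq1$ and $\nu(\supp e)\leq2+\delta$. In this case $\|e\|_1$, $\|e\|_2^2$ and $\|Je\|_\infty$ are all at most $3$. The next lemma finds a set whose weight is bounded independently of $m$, and which carries an amount of $e$ that is independent of $\delta$.

\begin{lemma}\label{lem:locate}
From $J$ and $g$ one can list $m^{O(\log(2R/\delta))}$ sets with the following property. If $g=(I+J)e$ with $e$ admissible and $\|e\|_2^2\geq\eta$, then some listed set $G$ satisfies
\[
\nu(G)=O(R^2/\delta^2),\qquad\|e1_G\|_1\geq\beta.
\]
\end{lemma}
\begin{IEEEproof}
Let $\tau=\eta\delta/48$ and $H=\{|g|>\tau\}$. Since $\|g\|_2\leq2R\|e\|_2$, we have $\nu(H)\leq12R^2/\tau^2$. We place $H$ on the list. Write $e''=e1_H$, $e'=e-e''$ and $p=\|e''\|_1$. If $p\geq\kappa$, then $G=H$ works, so assume that $p<\kappa$.

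We claim that the set $Q=\{i\in H:|(Je)(i)|>\kappa\}$ has weight at least $\tau$. Since $\|e\|_\infty\leq1$, we have $\|e'\|_2^2\geq\eta-p\geq\eta/2$ and $\nu(\supp e')\leq2+\delta-p$. Also $\frac\theta2(2+\delta-p)\leq1-\delta/4-p/2$, because $p\leq1/2$. Thus (J2) gives
\begin{equation}\label{eq:lower}
\inner{e'}{(I+J)e'}\geq\eta\delta/8+\eta p/4=6\tau+2\kappa p.
\end{equation}
On the other hand, $\inner{e'}{e''}=0$, so
\[
\inner{e'}{(I+J)e'}=\inner{e'}g-\inner{Je}{e''}+\inner{Je''}{e''}.
\]
The three terms have modulus at most $3\tau$, $\kappa p+3\nu(Q)$ and $p^2\leq\kappa p$, respectively. Comparison with (\ref{eq:lower}) proves the claim.

Apply Lemma~\ref{lem:sample} on $H$ with accuracy $\kappa/4$ and $\zeta=\kappa\tau^3/(384R^2)$. We obtain $y$ with $|Je-y|\leq\kappa/4$ on $H\setminus X$, where $\nu(X)\leq\kappa\tau/32$. Define
\begin{equation}\label{eq:G}
Q'=\{i\in H:|y(i)|>3\kappa/4\},\qquad
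\varphi=\frac{1_{Q'}}{\nu(Q')}\frac y{|y|},\qquad
G=\{|J\varphi|>\kappa/24\}.
\end{equation}
Since $Q'\supset Q\setminus X$, we have $\nu(Q')\geq\tau/2$. Hence $\|J\varphi\|_2^2\leq2R^2/\tau$, and $\nu(G)=O(R^2/\delta)$. The quantity $\re(\overline y\,Je)/|y|$ is at least $\kappa/2$ on $Q'\setminus X$ and at least $-3$ on $Q'\cap X$. Therefore
\[
\re\inner{J\varphi}e=\re\inner\varphi{Je}\geq\frac\kappa2-\frac{4\nu(X)}{\nu(Q')}\geq\frac\kappa4.
\]
The indices outside $G$ contribute at most $3\kappa/24=\kappa/8$ to the left-hand side. Since $\|J\varphi\|_\infty\leq\|\varphi\|_1=1$, we conclude that $\|e1_G\|_1\geq\kappa/8=\beta$.

The set $G$ in (\ref{eq:G}) depends only on $J$, $g$ and $y$. We list it for every $y\in\mathcal Y(\kappa/4,\zeta)$ with $Q'\neq\emptyset$. There are $m^{O(\log(2R/\delta))}$ such functions.
\end{IEEEproof}

\subsection{Construction of the Candidates}

Let $e$ be as in Proposition~\ref{prop:net} and $W=\|e\|_1$. Flatness gives $\|e\|_2\leq\sqrt2W$ and $\|g\|_\infty\leq3W$. Therefore
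\begin{equation}\label{eq:form}
\frac eW=t\frac g{\|g\|_\infty}-\frac{Je}W\quad\text{for some }t\in(0,3].
\end{equation}
Rounding $t$ to a multiple of $1/100$ changes the right-hand side by at most $1/100$ at each index. We use the first of the following three cases that applies.

\emph{Case 1: $\gamma(K)\leq1/1600$.} Let $w$ be a unit eigenvector for the smallest eigenvalue of $J_K$. Put $z=\inner we$ and $h=e-P_Ke$. Then $|z|\leq2W$ and $\|h\|_1\leq2\gamma W$. Relation (\ref{eq:normal}) holds because $P_Kg=0$. Together with (J3) it gives
\[
\|P_Ke-zw\|_1\leq\sqrt2\|P_Ke-zw\|_2\leq\frac{2\|h\|_1}{1-1/\sqrt2}\leq7\|h\|_1.
\]
Hence $\|Je-zJw\|_\infty\leq8\|h\|_1\leq W/100$. Fix a finite $(1/200)$-net of the complex disc of radius $2$. Let $\mathcal E$ consist of the functions $tg/\|g\|_\infty-z'Jw$, with $t\in[0,3]$ a multiple of $1/100$ and $z'$ in the net. This family has size $O(1)$. Since $\|Jw\|_\infty\leq\sqrt2$, one of its members is within $3/100<1/24$ of $e/W$.

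\emph{Case 2: $m\leq2R/\delta$, so that $\lambda=\log m$.} Apply Lemma~\ref{lem:sample} to $e/W$ with $H=\I$, accuracy $1/100$ and $\zeta=1/(4m^2)$. The exceptional set has weight at most $1/(2m)$ and is therefore empty. By (\ref{eq:form}), the $m^{O(\log m)}$ functions $tg/\|g\|_\infty-y$, with $t$ on the same grid and $y\in\mathcal Y(1/100,\zeta)$, form a suitable family.

\emph{Case 3: $m>2R/\delta$, so that $\lambda=\log(2R/\delta)$.} We describe a procedure that makes a sequence of choices. The family $\mathcal E$ consists of its outputs over all choices, so it is enough to exhibit one successful sequence.

By (J1) and (J2), $\delta W/2\leq\|g\|_2\leq3RW$. Thus one of the $O(\lambda)$ numbers $E=2^t\|g\|_2/R$, with $t$ an integer and $0\leq t\leq\log(16R/\delta)$, lies in $[4W,8W]$. Choose it and put $e_0=e/E$. Then $\|e_0\|_\infty\leq1/2$ and $\|e_0\|_2^2\leq1/2$.

We maintain an estimate $u$ of $e_0$ with $\|u\|_\infty\leq1/2$, starting from $u=0$. Its error $v=e_0-u$ satisfies $\|v\|_\infty\leq1$, and the function $g_v=(I+J)v=g/E-(I+J)u$ is known. Suppose that $v$ is admissible and $\|v\|_2^2\geq\eta$. With $\sigma=\beta/18$, we perform the following round.
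\begin{enumerate}
\item Choose a set $G$ given by Lemma~\ref{lem:locate} for $v$.
\item Choose $y$ from Lemma~\ref{lem:sample} such that $|Jv-y|\leq\sigma$ on $G\setminus X$, where $\nu(X)\leq\sigma^2\beta\delta$. It suffices to take for $\zeta$ a small absolute multiple of $\delta^3/R^2$.
\item Put $d=g_v-y$ and $G'=\{i\in G:|d(i)|>2\sigma\}$. For $i\in G'$, replace $u(i)$ by the point of the complex disc of radius $1/2$ that is nearest to $u(i)+d(i)$.
\end{enumerate}
A round involves $m^{O(\lambda)}$ possible choices.

On $G\setminus X$ we have $|d-v|\leq\sigma$. Projection onto the disc does not increase the distance to $e_0(i)$. Hence, at each index of $G'\setminus X$, the old error exceeds $\sigma$ and the new error is at most $\sigma$. In particular, the support of $v$ can grow only inside $X$.

Let $U=\{i\in G:|v(i)|>3\sigma\}$, for the old error $v$. Then $\nu(U)\geq\beta-9\sigma=\beta/2$, and $U\setminus X\subset G'$. On $U\setminus X$ the squared error falls by at least $8\sigma^2$, and on $X$ it rises by at most $1$. The round therefore reduces $\|v\|_2^2$ by at least
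\[
8\sigma^2\big(\beta/2-\nu(X)\big)-\nu(X)\geq2\sigma^2\beta.
\]
It follows that at most $1/(4\sigma^2\beta)=O(1)$ rounds can be performed. Together they add weight at most $\delta/4$ to the support of $v$. By induction $v$ remains admissible, and the rounds can continue until $\|v\|_2^2<\eta$. The number of rounds is one more choice, with $O(1)$ values.

At that point we output $\hat e=g/E-Ju=e_0+Jv$. Since $\|v\|_1\leq\sqrt{3\eta}=1/192$,
\[
\|E\hat e-e\|_\infty\leq E/192\leq W/24.
\]
There are $m^{O(\lambda)}$ sequences of choices, and each is carried out in a number of operations polynomial in $m$. \hfill$\blacksquare$

\end{document}
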